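# A short proof of the splitting theorem for quantum BV manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merkulov proved that every quantum BV manifold is symplectomorphic to the product of a minimal one and a contractible one. We give a proof whose only homological input is the homotopy formula of the Poincaré lemma. The idea is to give $\hbar$ weight 3 instead of the customary 2. The BV Laplacian and the Berezinian then become error terms, and a single iteration produces one Hamiltonian whose flow splits the manifold.

## 1. The theorem and its earlier proofs

**Theorem** (Merkulov [M, Main Theorem 3.10.5]). *Over a field of characteristic zero, every quantum BV manifold is symplectomorphic to the product of a minimal quantum BV manifold and a contractible one.*

The definitions are recalled in §2. They include boundary conditions along two Lagrangian submanifolds, which the factors and the symplectomorphism must respect.

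### Earlier proofs

The classical analogues are due to Kontsevich [Ko] for $L_\infty$-algebras and to Kajiura [Ka, Theorem 5.15] for cyclic $A_\infty$-algebras. They are governed by a linear differential $d$. In the quantum case one meets the second-order operator $d+\hbar\Delta$, which has been handled in four ways.

- **Spectral sequences.** Merkulov inducts on an order in which $\hbar$ counts twice. To solve the resulting equation for $d+\hbar\Delta$, he proves three lemmas, using a comparison of spectral sequences and an inner recursion in $\hbar$. He then computes the leading term of a Berezinian and composes infinitely many flows.
- **Graph sums.** Münster and Sachs [MS] decompose a loop homotopy algebra by an $IBL_\infty$-isomorphism built from trees with loops attached.
- **Maurer–Cartan theory.** Braun and Maunder [BM, Proposition 3.4] have the shortest argument I know. They show that an inclusion of dg Lie algebras is a filtered quasi-isomorphism for $d+\hbar\Delta$. They then cite the theorem that such a map induces a bijection of Maurer–Cartan moduli sets. The nonlinear induction lies inside that theorem, and the resulting homotopy must still be turned into a symplectomorphism.
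- **Effective actions.** Doubek, Jurčo and Pulmann [DJP, §4.4.1] use the homological perturbation lemma, in a ring containing $\hbar^{-1}$, to construct a homotopy to the effective action. They integrate it to a symplectomorphism. Jurčo, Pulmann and Zika [JPZ, §4.2.2] obtain such a homotopy from the renormalization group flow. Cattaneo and Mnev [CM] prove the related statement that the BV pushforward is a quasi-isomorphism.

The papers after [M] work without the Lagrangian boundary conditions.

### What is new

Removing the lowest-order error by a change of coordinates is the usual normal form method, as in [Ko, Ka, M]. Viewing $\hbar\Delta$ as a perturbation is also familiar, for example from [DJP].

The new point, to my knowledge, is to choose a filtration in which both quantum corrections, $\hbar\Delta$ and $\hbar\log\operatorname{Ber}$, are of higher order. The inductive step is then the classical one. As a result:

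- no equation for $d+\hbar\Delta$ is solved, and its cohomology never appears;
- no Berezinian is evaluated;
- no spectral sequence, perturbation lemma, Maurer–Cartan theorem, graph sum or integral is used;
- there is one induction and one Hamiltonian flow.

Section 3 is the whole proof, including the boundary conditions. Beyond linear algebra and the basic identities of the bracket, it uses only that the master equation is independent of the Darboux chart. That fact is needed to state the theorem, and §4.1 verifies it for our flows. The rest of §4 shows that our Hamiltonian is unique in a natural gauge and that our minimal factor is exactly the effective action.

## 2. Definitions

We restate [M, §§3.8–3.10] in coordinates. Let $K$ be a field of characteristic zero. Let
$$A=K[[x^a,\psi_a,\hbar]],\qquad |\psi_a|=1-|x^a|,\qquad |\hbar|=2,$$
be the algebra of formal series in finitely many graded commuting variables. Using left derivatives, put
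$$\Delta=\sum_a\frac{\partial^2}{\partial x^a\partial\psi_a},\qquad
\{f,g\}=\sum_a\left((-1)^{|f||x^a|}\frac{\partial f}{\partial x^a}\frac{\partial g}{\partial\psi_a}+(-1)^{|f||\psi_a|}\frac{\partial f}{\partial\psi_a}\frac{\partial g}{\partial x^a}\right).$$
Both have degree $-1$. The bracket satisfies the graded Leibniz and Jacobi identities. It is symmetric if both arguments are even, and antisymmetric otherwise.

The two distinguished Lagrangians in the fibre $\hbar=0$ have ideals $\mathfrak a=(x,\hbar)$ and $\mathfrak b=(\psi,\hbar)$. Put
$$J=\mathfrak a\mathfrak b=(x)(\psi)+\hbar\,(x,\psi,\hbar).$$
A *master function* is an element $\Gamma\in J$ of degree 2 satisfying
$$\hbar\Delta\Gamma+\tfrac12\{\Gamma,\Gamma\}=0.\tag{1}$$
The condition $\Gamma\in J$ is exactly the pair of boundary conditions in [M, Definition 3.9.2].

A *quantum BV manifold* is given, in an adapted Darboux chart, by a semidensity $e^{\Gamma/\hbar}\sqrt D$ with $\Gamma$ a master function. Here $D$ is the coordinate density. As in [M, §3.6.3], nonzero constant factors are ignored.

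A *symplectomorphism* is given by a continuous degree-zero $K[[\hbar]]$-algebra automorphism $g$ of $A$ that preserves the bracket, $\mathfrak a$ and $\mathfrak b$. Pulling back the semidensity replaces $\Gamma$ by
$$g\Gamma+\tfrac{\hbar}{2}\log\operatorname{Ber}g,\tag{2}$$
where $\operatorname{Ber}g$ is the Berezinian of the Jacobian matrix, normalized to have constant term 1. Equation (1) is invariant under (2), because $\Delta$ is well defined on semidensities [Kh].

Let $S$ be the quadratic part of $\Gamma|_{\hbar=0}$, and put $d=\{S,\cdot\}$. Since $S$ is bilinear in $x$ and $\psi$, the operator $d$ preserves the span of the $\psi_a$. Up to a shift, this span is the tangent complex.

The manifold is *minimal* if $S=0$. It is *contractible* if the tangent complex is acyclic and $\Gamma=S$ in some adapted chart. A *product* is formed by taking disjoint sets of variables and adding the master functions.

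## 3. The proof

Fix a master function $\Gamma$.

### Step 1. Weights

Give each $x^a$ and $\psi_a$ weight 1, and **give $\hbar$ weight 3**. Let $F_n$ be the ideal of series whose monomials all have weight at least $n$. The algebra $A$ is complete for this filtration, and
$$\{F_m,F_n\}\subset F_{m+n-2},\qquad \hbar\Delta F_n\subset F_{n+1}.\tag{3}$$

We have $\Gamma\in S+F_3$, so the weight-2 part of (1) says $\{S,S\}=0$. Hence $d^2=0$. Also $\Delta S=0$, because it is a scalar of degree 1.

### Step 2. The quadratic part

Choose a homogeneous basis $\psi_i,\psi_\alpha,\psi_{\bar\alpha}$ of the span of the $\psi_a$ with $d\psi_i=0$ and $d\psi_\alpha=\psi_{\bar\alpha}$. Take the dual basis for the $x^a$. This is a linear change of adapted Darboux chart. Since $d\psi_a=\partial S/\partial x^a$, in the new chart
$$S=\sum_\alpha x^\alpha\psi_{\bar\alpha}.$$

Write $z$ for the variables $x^i,\psi_i$. List the variables $\psi_\alpha,x^{\bar\alpha}$ as $\xi_j$, and put $u_j=d\xi_j$. Up to sign, the $u_j$ are the remaining variables $\psi_{\bar\alpha},x^\alpha$. Then
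$$d=\sum_j u_j\frac{\partial}{\partial\xi_j},\qquad\text{and we put}\qquad \kappa=\sum_j \xi_j\frac{\partial}{\partial u_j}.$$
The derivation $d\kappa+\kappa d$ fixes $u,\xi$ and kills $z,\hbar$. It therefore multiplies a monomial by its number $k$ of factors $u,\xi$.

Let $B=K[[z,\hbar]]$, and let $p:A\to B$ set $u=\xi=0$. Define $h=\kappa/k$ on monomials with $k\ge1$, and $h=0$ on $B$. Then
$$dh+hd=1-p,\qquad pd=0,\qquad dB=hB=0.\tag{4}$$
The operators $d,h,p$ preserve separately the number of $x$'s, of $\psi$'s and of $\hbar$'s in a monomial. Hence they preserve $J$ and every $F_n$.

### Step 3. Hamiltonian flows

Call $\Phi$ *admissible* if it has degree 1 and lies in $J\cap F_3$. Then $X=\{\Phi,\cdot\}$ is a degree-zero derivation of the product and the bracket. It raises weight, so $e^X$ converges. Since $\Phi\in J$,
$$Xx^a=\pm\,\partial\Phi/\partial\psi_a\in\mathfrak a,\qquad X\psi_a=\pm\,\partial\Phi/\partial x^a\in\mathfrak b.$$
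Thus $e^X$ is a symplectomorphism. Its Jacobian matrix is the identity modulo $F_1$, and $\hbar F_1\subset J$. Therefore
$$\Gamma^\Phi:=e^X\Gamma+\tfrac\hbar2\log\operatorname{Ber}e^X$$
is again a master function in $S+F_3$. Its failure to split is measured by
$$R(\Phi):=\Gamma^\Phi-S-p\Gamma^\Phi\ \in\ J\cap F_3,\qquad pR(\Phi)=0.$$

In the next two lemmas $n\ge3$, and $\equiv$ denotes congruence modulo $F_{n+1}$.

**Lemma 1.** *If $\Phi,\Psi$ are admissible and $\Psi\in F_n$, then $R(\Phi+\Psi)\equiv R(\Phi)-d\Psi$.*

*Proof.* The operator $Y=\{\Psi,\cdot\}$ raises weight by at least $n-2$. Each term of $e^{X+Y}-e^X-Y$ contains a factor $Y$ and at least one further factor, so it raises weight by at least $n-1$. Hence
$$e^{X+Y}\Gamma-e^X\Gamma\equiv\{\Psi,\Gamma\}\equiv\{\Psi,S\}=-d\Psi.$$
On the coordinates the two automorphisms agree modulo $F_{n-1}$. So their Jacobian matrices, and hence the logarithms of their Berezinians, agree modulo $F_{n-2}$. Since $\hbar F_{n-2}\subset F_{n+1}$, we obtain $\Gamma^{\Phi+\Psi}\equiv\Gamma^\Phi-d\Psi$. Now apply $1-p$ and use $pd=0$. ∎

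### Step 4. The iteration

**Lemma 2.** *If $\Phi$ is admissible and $R=R(\Phi)\in F_n$, then $\Phi+hR$ is admissible and $R(\Phi+hR)\in F_{n+1}$.*

*Proof.* Admissibility holds because $h$ has degree $-1$ and preserves $J\cap F_n$. Write $\Gamma^\Phi=S+W+R$, with $W=p\Gamma^\Phi\in B\cap F_3$. Since $\Delta S=\{S,S\}=dW=0$, the master equation reads
$$dR+\Big(\hbar\Delta W+\tfrac12\{W,W\}\Big)+\Big(\hbar\Delta R+\{W,R\}+\tfrac12\{R,R\}\Big)=0.\tag{5}$$
The first parenthesis lies in $B$, so $h$ kills it. The second lies in $F_{n+1}$ by (3). Thus $hdR\equiv0$. By Lemma 1 and (4),
$$R(\Phi+hR)\equiv R-dhR=hdR\equiv0.\qquad ∎$$

Now set
$$\Phi_3=0,\qquad \Phi_{n+1}=\Phi_n+hR(\Phi_n).\tag{6}$$
By Lemma 2, $R(\Phi_n)\in F_n$ for every $n$. Hence $\Phi_n$ converges to an admissible $\Phi$, with $\Phi-\Phi_n\in F_n$. Lemma 1 then gives $R(\Phi)\in F_n$ for every $n$. So $R(\Phi)=0$, that is,
$$\Gamma^\Phi=\sum_\alpha x^\alpha\psi_{\bar\alpha}+W(z,\hbar),\qquad W\in B\cap J\cap F_3.$$

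By (5) with $R=0$, the series $W$ satisfies the master equation. It satisfies the boundary conditions because $W\in J$, and it is minimal because $W\in F_3$. The first summand is a contractible master function in the complementary Darboux variables. **This proves the theorem.** ∎

## 4. Complements

### 4.1. The flows preserve the master equation

Here is a direct check of the fact quoted from [Kh]. The linear change in Step 2 has constant Berezinian and preserves $\Delta$, so only the flows need attention.

Let $\Phi$ be admissible. Put $\Gamma_t=\Gamma^{t\Phi}$ and $b_t=\frac12\log\operatorname{Ber}e^{tX}$. All coefficients of these series are polynomials in $t$. The chain rule gives $b_{t+s}=e^{sX}b_t+b_s$. Moreover
$$X=\sum_a(-1)^{|x^a|}\left(\frac{\partial\Phi}{\partial x^a}\frac{\partial}{\partial\psi_a}-\frac{\partial\Phi}{\partial\psi_a}\frac{\partial}{\partial x^a}\right),\qquad \dot b_0=\tfrac12\operatorname{div}X=-\Delta\Phi.$$
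Hence
$$\dot\Gamma_t=\{\Phi,\Gamma_t\}-\hbar\Delta\Phi.\tag{7}$$

Let $E_t=\hbar\Delta\Gamma_t+\frac12\{\Gamma_t,\Gamma_t\}$. The Jacobi identity, together with $\Delta^2=0$ and $\Delta\{\Phi,f\}=\{\Delta\Phi,f\}+\{\Phi,\Delta f\}$, turns (7) into $\dot E_t=XE_t$. Thus $E_t=e^{tX}E_0=0$.

### 4.2. The Hamiltonian is unique

**Proposition 3.** *Given the basis of Step 2, there is exactly one admissible $\Phi$ in the image of $h$ with $R(\Phi)=0$.*

*Proof.* The limit of (6) is one. Let $\Psi$ be the difference of two. Since $h^2=ph=0$, equation (4) gives $\Psi=hd\Psi$. If $\Psi\in F_n$, then Lemma 1 gives $d\Psi\in F_{n+1}$, and so $\Psi\in F_{n+1}$. Hence $\Psi=0$. ∎

### 4.3. The minimal factor is the effective action

The constructions in [BM, DJP] also express the minimal model as a Feynman integral. That formula holds for our $W$, by the standard argument for the variation of a BV integral (compare [CM, §2]).

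For this subsection only, adjoin $\hbar^{-1}$ and use the customary *order*, in which $\hbar$ counts twice. We allow series whose order is bounded below and which have finitely many monomials of each order. Elements of $J\cap F_3$ have order at least 3, so $e^{(\Gamma-S)/\hbar}$ is such a series.

The form $S$ is nondegenerate in $u$. Let $\langle f\rangle$ be the normalized Gaussian integral of $f|_{\xi=0}$ against $e^{S/\hbar}du$, defined by Wick's rule. It preserves order, fixes series in $z,\hbar$, and kills the ideal $(\xi)$. Integration by parts in $u$ gives
$$\langle(d+\hbar\Delta)f\rangle=\hbar\Delta\langle f\rangle.$$

**Proposition 4.** *The minimal factor produced by (6) is $W=\hbar\log\big\langle e^{(\Gamma-S)/\hbar}\big\rangle$.*

*Proof.* Put $\rho_t=e^{(\Gamma_t-S)/\hbar}$. The master equation and (7) give
$$(d+\hbar\Delta)(\Phi\rho_t)=\big(\hbar\Delta\Phi+\{\Gamma_t,\Phi\}\big)\rho_t=-\hbar\dot\rho_t.$$
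Hence $\frac{d}{dt}\langle\rho_t\rangle=-\Delta\langle\Phi\rho_t\rangle$. This vanishes, because $\Phi$ lies in the image of $h$ and therefore in $(\xi)$. So $\langle\rho_0\rangle=\langle\rho_1\rangle=e^{W/\hbar}$. ∎

**Example.** Take $z=x^0,x^1,x^2$ of degrees $0,0,-1$, and let $\Gamma=(1+z)x^1\psi_2$. Then
$$\Phi=\tfrac12\log(1+z)\,(x^1\psi_1+x^2\psi_2),\qquad \Gamma^\Phi=x^1\psi_2-\hbar\log(1+z).$$
The one-loop determinant here comes entirely from the Berezinian. Each step of (6) postpones its Berezinian correction to a higher weight, where later steps collect it.

### 4.4. Quantum $L_\infty$-algebras

The same proof covers finite-dimensional quantum $L_\infty$-algebras as in [BM, DJP], with their grading conventions. Drop $\mathfrak a$ and $\mathfrak b$, and replace $J$ by $(x,\psi,\hbar)^2$.

In Step 2, use the linear Hodge decomposition [DJP, Lemma 4]. It writes a dg odd symplectic space as the orthogonal sum of its cohomology and a space $C\oplus dC$, with $C$ isotropic and $d$ injective on $C$. This supplies the coordinates $z,u,\xi$. Lemmas 1 and 2 and the iteration are unchanged.
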